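\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Lang}{\mathcal L}
\newcommand{\e}{\mathbf e}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textit{#1}}}

\title{Simulation of effective dynamical systems by minimal SFT:\\ two dimensions or three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~Gangloff and M.~Sablik proved that minimal effective systems on a Cantor set are simulated by minimal $\Z^3$-SFT. We show that a minimal $\Z^2$-SFT suffices when the entropy is zero, and that for every other possible value of the entropy some strictly ergodic effective system requires three dimensions. We characterize the strictly ergodic systems simulated by minimal $\Z^2$-SFT, and the minimal systems simulated by them through a function invariant in the second direction. Finally, we remove the minimality hypothesis on the simulated system and characterize the systems simulated by minimal $\Z^3$-SFT.
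\end{abstract}

\section{Introduction}

\subsection{Simulation by multidimensional SFT}

A $\Z^d$-subshift of finite type (SFT) $X$ \emph{simulates} a dynamical system $(Z,f)$ when some computable onto map $\varphi:X\to Z$ satisfies $\varphi\circ\sigma^{\e^d}=f\circ\varphi$. M.~Hochman~\cite{Ho} showed that $\Z^3$-SFT simulate all effective systems. For effective subshifts two dimensions are enough, by results of N.~Aubrun and M.~Sablik~\cite{AS} and of B.~Durand, A.~Romashchenko and A.~Shen~\cite{DRS}.

\subsection{Effect of the minimality constraint}

Both statements have minimal versions. B.~Durand and A.~Romashchenko~\cite{DR} simulated minimal effective subshifts by minimal SFT with one more dimension. S.~Gangloff and M.~Sablik~\cite{GS} simulated all minimal effective systems, expansive or not, by minimal $\Z^3$-SFT. This leaves two questions. When is the third dimension needed? And since a sub-action of a minimal SFT need not be minimal, which systems do minimal SFT simulate?

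\subsection{Statement of the results}

Call a simulation \textbf{synchronized} when $\varphi\circ\sigma^{\e^i}=\varphi$ for $i<d$. The simulations built in~\cite{DR} and~\cite{GS} are of this kind.

\begin{theorem}\label{t.sync}
For a minimal effective system $(Z,f)$, the following are equivalent:
\begin{enumerate}
\item[(a)] it has a synchronized simulation by a minimal $\Z^2$-SFT;
\item[(b)] it has a synchronized simulation by a $\Z^2$-SFT;
\item[(c)] it is a computable factor of an effective $\Z$-subshift;
\item[(d)] it has a budget (a counting condition on its words, Definition~\ref{d.budget}).
\end{enumerate}
\end{theorem}

For strictly ergodic systems (minimal, with a single invariant probability measure) synchronization can be dropped, and the criterion becomes numerical. Let $h_k$ be the entropy of the subshift obtained by recording the first $k$ symbols along the orbits of $f$, with $h_0=0$.

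\begin{theorem}\label{t.erg}
For a strictly ergodic effective system, conditions (a)--(d) are also equivalent to each of the following:
\begin{enumerate}
\item[(e)] it is simulated by a minimal $\Z^2$-SFT;
\item[(f)] it is simulated by a $\Z^2$-SFT;
\item[(g)] there is a computable sequence of rationals $a_k\ge h_k-h_{k-1}$ with $\sum_k a_k<\infty$.
\end{enumerate}
On the other hand, some minimal effective system satisfies (f) and is not a factor of any $\Z$-subshift.
\end{theorem}

The finite entropies of effective systems are $\Sigma_2$-computable numbers~\cite{GHRS}. The next statement therefore covers all possible values.

\begin{theorem}\label{t.ent}
\begin{enumerate}
\item Every minimal effective system of entropy zero is simulated by a minimal $\Z^2$-SFT.
\item For every $\Sigma_2$-computable $h\in(0,\infty)$, some strictly ergodic effective system of entropy $h$ is simulated by no $\Z^2$-SFT.
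\item No minimal effective system of infinite entropy is simulated by a $\Z^2$-SFT.
\end{enumerate}
The last two items hold even if $\varphi$ is only required to be continuous.
\end{theorem}

Call an effective system $(W,g)$ \textbf{homogeneous} if there is a uniformly computable sequence of maps $\gamma_i:W\to W$, commuting with $g$, such that $\{\gamma_i(w):i\in\N\}$ is dense for every $w\in W$. Minimal systems are homogeneous, with $\gamma_i=g^i$.

\begin{theorem}\label{t.three}
For any effective system $(Z,f)$, the following are equivalent:
\begin{enumerate}
\item it is simulated by a minimal $\Z^3$-SFT;
\item it is simulated by a minimal $\Z^d$-SFT for some $d$;
\item it is a computable factor of a homogeneous system.
\end{enumerate}
These conditions hold whenever $Z$ has a uniformly effective sequence of minimal subsystems with dense union. They imply that the union of the minimal subsystems of $Z$ is dense.
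\end{theorem}

For instance, minimal $\Z^3$-SFT simulate the identity of $\A^\N$ and the shift on $(\A^\N)^\Z$.

\subsection{Phenomena involved in the proofs}

\begin{enumerate}
\item In two dimensions, all the symbols of the simulated system have to fit in one line of the SFT. For synchronized simulations this follows by gluing half-planes. For strictly ergodic systems we prove that it holds, up to zero entropy, for \emph{any} simulation.
\item The room left in the line by the first $k$ symbols can be approximated from above by an algorithm. This gives an obstruction of recursive nature. Indeed, uniquely ergodic systems of finite entropy are always factors of subshifts~\cite{BFF,BD}.
\item Conversely, when there is enough room, a small part of it suffices to make the encoding minimal.
\end{enumerate}

\subsection{Comparison with existing constructions}

All our SFT are obtained from the theorem of~\cite{DR}, recalled below. To obtain minimality we display, at finite levels of a hierarchy, everything that can occur at infinite levels. This principle comes from~\cite{DR} and~\cite{GS}. Writing the coordinates of a system on sparse lines goes back to~\cite{Ho}.

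Coding successive rows in the space left free by the previous ones is the method of the theory of symbolic extensions, due to M.~Boyle, T.~Downarowicz, D.~Fiebig and U.~Fiebig~\cite{BFF,BD}. Budgets are a computable analogue of the oracles of~\cite{BD}. Section~\ref{s.example} uses the accumulation of hidden entropy from the same theory, and a skew product in the spirit of~\cite{GW}.

An example attributed to E.~Jeandel, based on the mirror shift, shows that Hochman's theorem fails in dimension two. It is not minimal and has infinite entropy. Refilling rectangles from their boundaries is an argument of~\cite{DLS}, of which the third item of Theorem~\ref{t.ent} is an easy adaptation. The second item combines a variant of C.~Grillenberger's construction~\cite{Gr} with a Solovay complete real~\cite{CHKW}. Treating the coefficient of such a real as an invariant is an idea found in~\cite{BL}.

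\begin{remark}
We do not characterize non-synchronized simulation in dimension two for minimal systems with several invariant measures and finite positive entropy. In particular, the SFT in the last sentence of Theorem~\ref{t.erg} is not claimed to be minimal.
\end{remark}

\section{Definitions}

\subsection{Subshifts and entropy}

A \textbf{$\Z^d$-subshift} is a nonempty closed subset of $\B^{\Z^d}$, with $\B$ finite, invariant under the shifts $\sigma^{\mathbf u}$. It is an \textbf{SFT} if finitely many forbidden patterns define it, and \textbf{effective} if a computably enumerable set does. It is \textbf{minimal} if all its configurations contain the same patterns. Up to a computable conjugacy, the rules of an SFT only involve pairs of adjacent positions. We always assume this.

On $\Z^2$ we write positions $(j,t)$ and set $S=\sigma^{\e^1}$, $T=\sigma^{\e^2}$. The coordinate $t$ is the time, and $x_j=(x_{(j,t)})_{t\in\Z}$ is the \textbf{line} $j$ of $x$.

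Logarithms are in base $2$. For jointly stationary finite-valued processes $P,Q$ indexed by time, $h(P)$ is the entropy rate and $h(P\mid Q)=h(P,Q)-h(Q)$. We use the standard formulas (see~\cite{Do})
\begin{equation}\label{e.rate}
h(P\mid Q)=\inf_n\tfrac1nH(P_{[0,n)}\mid Q_{[0,n)})=\lim_n\tfrac1nH(P_{[0,n)}\mid Q_{\Z}).
\end{equation}
The sequence under the infimum is non-increasing along the powers of two. By the first formula, $h(P\mid Q)$ is upper semicontinuous in the joint law.

\subsection{Effective systems and their simulation}

A subset of $\A^\N$ is \textbf{effectively closed} if its complement is a computably enumerable union of cylinders. An \textbf{effective system} is a nonempty effectively closed set $Z$ with a computable onto map $f:Z\to Z$. A \textbf{computable factor} is the image of a system under a computable equivariant map. We freely replace $\N$ by other index sets, such as $\N\times\Z$.

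We use two standard consequences of compactness.
\begin{enumerate}
\item[(F1)] Emptiness of effectively closed sets is semi-decidable, their computable images are effectively closed, and a map with effectively closed graph is computable.
\item[(F2)] If $W$ is homogeneous, in particular if it is minimal, one can decide whether a clopen set $U$ meets $W$. Indeed, it does if and only if finitely many sets $\gamma_i^{-1}U$ cover $W$.
\end{enumerate}
A real is \textbf{$\Pi_1$-computable} (resp.\ \textbf{$\Sigma_1$-computable}) if it is the infimum (resp.\ supremum) of a computable sequence of rationals. It is \textbf{$\Sigma_2$-computable} if it is $\Sigma_1$-computable with the halting problem as an oracle.

\begin{theorem}[{\cite[Theorem 7]{DR}}]\label{t.DR}
For every minimal effective $\Z^d$-subshift $Y$ there are a minimal $\Z^{d+1}$-SFT $X$ and a letter-to-letter map which sends $X$ onto the set of configurations that are constant in direction $\e^1$ and whose sections orthogonal to $\e^1$ belong to $Y$.
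\end{theorem}

\subsection{Arrays and budgets}

An \textbf{array system} is a nonempty effectively closed set of arrays over $\A$, with rows indexed by $k\ge1$ and columns by $t\in\Z$, invariant under the time shift. The bi-infinite orbits of an effective system $(Z,f)$ form an array system, its natural extension. It has the same entropy, and is minimal or uniquely ergodic when $(Z,f)$ is. A factor map from an invertible system onto $Z$ lifts to one onto the natural extension, and computability is preserved. So it suffices to prove Theorems~\ref{t.sync}--\ref{t.ent} for array systems.

For an array system $Z$, let $Z_k$ be the subshift formed by the first $k$ rows, $\Lang_k$ its language and $h_k$ its entropy. The entropy of $Z$ is $\sup_kh_k$. The language $\Lang_0$ has one word of each length. For $u\in\Lang_k$, the word $\bar u\in\Lang_{k-1}$ is obtained by deleting row $k$. If $Z$ is minimal, the $\Lang_k$ are uniformly decidable by (F2).

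\begin{definition}\label{d.budget}
A \textbf{budget} is a computable function $N:\bigsqcup_{k\ge0}\Lang_k\to\mathbb Q\cap[1,\infty)$ such that:
\begin{enumerate}
\item[(B1)] $N(uu')\le N(u)N(u')$ whenever $uu'\in\Lang_k$;
\item[(B2)] for each $k\ge0$, all but finitely many $w\in\Lang_k$ satisfy $\sum_{u\in\Lang_{k+1},\,\bar u=w}N(u)\le N(w)$.
\end{enumerate}
\end{definition}

\section{Simulation by minimal $\Z^2$-SFT}

\subsection{Statement and outline}

\begin{proposition}\label{p.code}
A minimal array system $Z$ with a budget $N$ is a computable factor of a minimal effective $\Z$-subshift.
\end{proposition}

If $Z$ is finite, it is computably conjugate to some $Z_k$. Assume from now on that it is infinite, hence without periodic points. We cut the time axis into nested blocks. At stage $k$, part of the free space of each block receives a marker, samples of all the patterns allowed so far, and a code for row $k$. The budget ensures that free space never runs out.

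\subsection{Block structure}

We shall choose nonempty clopen sets $Z=U_0\supset U_1\supset\cdots$. For $z\in Z$, a \textbf{$k$-block} is a time interval $[t,t')$ between two successive visits of the orbit of $z$ to $U_k$. Its \textbf{type} $v$ consists of the word $u_v\in\Lang_k$ written on it and, if $k\ge1$, the list of the types of its $(k-1)$-blocks. Put $\ell(v)=|u_v|$.

By minimality there are finitely many $k$-types, and any finite sequence of consecutive $k$-types which occurs does so with bounded gaps in every point. By (F2), these sequences can be computed from $U_0,\dots,U_k$.

\subsection{Templates}

\head{Symbols:} the alphabet is $\{0,1\}^C$, where $C$ is an integer with $C\ge1+\log N(u)$ for the word $u\in\Lang_0$ of length one. We read a word of length $\ell$ as a string of $C\ell$ bits.

Each $k$-type $v$ receives a \textbf{template} $\tau(v)\in\{0,1,*\}^{C\ell(v)}$, whose stars are the free positions. The number $s(v)$ of stars will satisfy
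\begin{equation}\label{e.stars}
s(v)\ge\log N(u_v)+2^{-k}\ell(v)>0.
\end{equation}
The unique $0$-type has template $*^C$.

\head{Parameters:} suppose that stage $k$ is done, and let $\ell_{\max}$ be the largest length of a $k$-type. A \textbf{sample} is a triple $(v,v',b)$, where $v,v'$ are $k$-types that occur consecutively and $b$ is a filling of the stars of $\tau(v)\tau(v')$ by bits. Compute $R$ such that any $R$ consecutive $k$-blocks contain pairwise disjoint occurrences of the pairs $(v,v')$, one for each sample. Choose an integer
\[L>\max\{2^{k+2}C,\ (R+2)C\ell_{\max}\}.\]
Then any $L-1$ consecutive stars include all the stars of $R$ consecutive $k$-blocks.

Choose $U_{k+1}\subset U_k$ so that every $(k+1)$-type $v$ has length at least $2^{k+2}(3L+1)$, and $w=\bar u_v$ satisfies the inequality in (B2). Since $Z$ has no periodic point, any nonempty clopen subset of $U_k$ of small enough diameter works. The conditions are decidable, so a search finds one.

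\head{Rules:} let $v$ be a $(k+1)$-type made of the $k$-types $v_1,\dots,v_m$. Write $u=u_v$, $w=\bar u$ and $\ell=\ell(v)$. The word $\tau(v_1)\cdots\tau(v_m)$ has $s$ stars, where
\[\log N(w)+2^{-k}\ell\le s\le C\ell\]
by \eqref{e.stars} and (B1). We obtain $\tau(v)$ from it in three steps.
\begin{enumerate}
\item \textbf{Marker.} On the sequence of stars write $1^L0$, then as many \emph{packets} $*^{L-1}0$ as fit, then zeros.
\item \textbf{Samples.} In the first packet select disjoint pairs of $k$-blocks, one for each sample, and fill them as the samples prescribe. Complete this packet with zeros. The number of remaining stars is at least
\[s-s/L-3L\ \ge\ \log N(w)+2^{-k-1}\ell+1.\]
\item \textbf{Code.} By (B2) and Kraft's inequality, we can compute from $w$ a prefix code for the words $u'\in\Lang_{k+1}$ with $\bar u'=w$, with lengths $\lceil\log(N(w)/N(u'))\rceil$. Write the codeword of $u$ on the first remaining stars.
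\end{enumerate}
At least $\log N(u)+2^{-k-1}\ell$ stars are left, which is \eqref{e.stars} at stage $k+1$.

\head{Global behavior:} let $G$ be the set of pairs $(z,y)\in Z\times(\{0,1\}^C)^\Z$ such that, for all $k$, the restriction of $y$ to each $k$-block of $z$ is a filling of its template. This set is effectively closed and shift-invariant. It projects onto $Z$, because each stage only fills stars of the previous one. Its second projection $Y$ is an effective subshift.

\subsection{Simulation}

We claim that if $(z,y)\in G$, then $y$ determines the $k$-blocks of $z$ and their types. This is clear for $k=0$. If it holds for $k$, we know the positions of the stars of stage $k$. In the sequence of bits of $y$ at these positions, $1^L$ occurs exactly at the markers. A marker begins in the first $k$-block of a $(k+1)$-block, so we know the $(k+1)$-blocks. In each of them we know $w$, and the prefix code gives $u$. This proves the claim.

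Hence $y$ determines $z$. By (F1), $y\mapsto z$ is a computable factor map from $Y$ onto $Z$.

\subsection{Minimality}

A word of $Y$ is shorter than all $k$-types for large $k$. It thus lies in two consecutive $k$-blocks, and is a subword of a sample. Every $(k+1)$-template contains this sample, so every point of $Y$ contains the word. This proves Proposition~\ref{p.code}. \qed

\section{Information carried by a line of a $\Z^2$-SFT}

In this section $X\subset\B^{\Z^2}$ is an SFT, $Z$ is a minimal array system, and $\varphi:X\to Z$ is continuous and commutes with the time shift. For a fixed $k$, let $P_j(x)$ be the first $k$ rows of $\varphi(S^jx)$. Choose $r\ge1$ such that the value of $P_0$ at time $t$ depends only on the restriction of $x$ to $[-r,r]\times[t-r,t+r]$.

A \textbf{filling} of a pattern on the boundary of a rectangle is an extension to the rectangle which obeys the local rules. In a configuration of $X$, changing the fillings of rectangles that overlap only along their boundaries gives another configuration of $X$.

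\subsection{Minimal systems}

\begin{lemma}\label{l.finite}
The entropy of $Z$ is at most $2\log|\B|$.
\end{lemma}

\begin{proof}
In some configuration, refill each rectangle $[-r,r]\times[in,(i+1)n]$, $i\in\Z$, in a way that depends only on its boundary. Call the result $x$. By minimality $P_0(x)$ contains all words of $\Lang_k$. A subword of length $m$ is determined by its position modulo $n$ and by the boundaries of $m/n+O(1)$ rectangles. Hence $h_k\le\frac{2n+4r}{n}\log|\B|$ for all $n$.
\end{proof}

\subsection{Strictly ergodic systems}

Assume now that $Z$ is strictly ergodic. By the variational principle, $h(P_j)=h_k$ under every $T$-invariant probability measure on $X$.

\begin{lemma}\label{l.two}
Under every $T$-invariant measure $\nu$ on $X$, we have $h(P_j\mid x_a,x_b)=0$ whenever $a\le j-r$ and $b\ge j+r$.
\end{lemma}

\begin{proof}
We may assume $j=0$. Let $c=h(P_0\mid x_a,x_b)$. We use the freedom in the fillings to lower the entropy of $P_0$ by almost $c$.

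Let $\beta$ be the restriction of $x$ to the boundary of $[a,b]\times[0,n]$. Each filling of $\beta$ determines the word of $P_0$ on $[r,n-r]$. Let $F(\beta)\subset\Lang_k$ be the set of words obtained in this way. By \eqref{e.rate},
\[\E_\nu\log|F(\beta)|\ \ge\ H\bigl((P_0)_{[r,n-r]}\mid\beta\bigr)\ \ge\ cn-O(1).\]
Let $\Lambda$ be the number of words of length $n-2r+1$ in $\Lang_k$. Number them from $1$ to $\Lambda$ uniformly at random, and let $\rho(\beta)$ be the least number of a word of $F(\beta)$. For fixed $\beta$, its mean is $(\Lambda+1)/(|F(\beta)|+1)\le\Lambda/|F(\beta)|$. By Jensen's inequality we can fix a numbering with
\[\E_\nu\log\rho\le\log\Lambda-cn+O(1).\]
Gibbs' inequality, applied with the distribution proportional to $1/i$ on $\{1,\dots,\Lambda\}$, gives
\[H(\rho)\le\E_\nu\log\rho+\log(1+\ln\Lambda)\le(h_k-c)n+o(n).\]

Refill each rectangle $[a,b]\times[in,(i+1)n]$, as a function of its boundary $\beta$, so as to produce the word numbered $\rho(\beta)$. The image of $\nu$ is a $T^n$-invariant measure on $X$, under which $P_0$ has entropy at most $(H(\rho)+O(1))/n$ per unit of time. The same bound holds for the average of its $n$ time translates, which is $T$-invariant. Hence $h_k\le h_k-c+o(1)$, and $c=0$.
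\end{proof}

The lines $a$ and $b$ move away as $k$ grows. The next lemma replaces them by a single line, independent of $k$.

\begin{lemma}\label{l.one}
Under every $\Z^2$-invariant measure $\nu$ on $X$, we have $h(P_0\mid x_0)=0$.
\end{lemma}

\begin{proof}
We first show that $h(P_j\mid x_0)=0$ for $j\ge r$. Put $m=2j$. Under $\nu$ the lines $x_0$ and $x_m$ have the same law. By successive relatively independent joinings over these lines, we obtain a $T$-invariant measure $\tilde\nu$ such that:
\begin{itemize}
\item each strip $(x_{im},\dots,x_{(i+1)m})$ has the law that $(x_0,\dots,x_m)$ has under $\nu$;
\item the two sides of each line $x_{im}$ are independent conditionally on this line.
\end{itemize}
This measure is carried by $X$. Under $\tilde\nu$, put $d_i=h(x_{im}\mid x_0)\in[0,\log|\B|]$. For $i\ge1$, Lemma~\ref{l.two} gives $h(P_j\mid x_0,x_{im})=0$. By the chain rule,
\[h(P_j\mid x_0)=d_i-h(x_{im}\mid x_0,P_j)\le d_i-h(x_{im}\mid x_0,P_j,x_m)=d_i-d_{i-1}.\]
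The last equality follows from \eqref{e.rate} and conditional independence, since $P_j$ is a function of $x_0,\dots,x_m$. As $(d_i)$ is bounded, $h(P_j\mid x_0)=0$. The pair $(P_j,x_0)$ has the same law under $\nu$, so this also holds under $\nu$.

Now work under $\nu$ and put $H_n=h(P_0,\dots,P_{n-1})$. By $S$-invariance and the first step,
\[H_n=h(P_r,\dots,P_{r+n-1})\le h(x_0).\]
So $(H_n)$ is non-decreasing and bounded. Using the first step again,
\[h(P_0\mid x_0)\le h(P_0\mid P_r,\dots,P_{r+n-1})\le H_{n+r}-H_n\longrightarrow0.\qedhere\]
\end{proof}

\begin{proposition}\label{p.room}
There is a real $D$ such that $D-h_k$ is non-negative and $\Pi_1$-computable for every $k\ge0$. If $\varphi$ is computable, then $D-h_k$ and $h_{k+1}-h_k$ are $\Pi_1$-computable uniformly in $k$.
\end{proposition}

\begin{proof}
Let $D=\sup_\nu h(x_0)$, over the $\Z^2$-invariant measures on $X$. By Lemma~\ref{l.one}, each of them satisfies $h(x_0\mid P_0)=h(x_0)-h_k$. Thus $D-h_k=\sup_\nu h(x_0\mid P_0)$. Under each of them, $h_{k+1}-h_k$ is the entropy rate of the first $k+1$ rows of $\varphi(x)$ given the first $k$. Apply Lemma~\ref{l.usc} of Annex~\ref{a.usc}.
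\end{proof}

\section{Proofs of the theorems in dimension two}

\subsection{Proof of Theorem~\ref{t.sync}}

Proposition~\ref{p.code} and Theorem~\ref{t.DR} give (d)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial.

\head{(b)$\Rightarrow$(c).} Suppose that $x,x'\in X$ have the same line $0$. The configuration $x''$ equal to $x$ on the lines $j\le0$ and to $x'$ on the lines $j\ge0$ belongs to $X$. Since $\varphi\circ S^j=\varphi$ and $\varphi$ is uniformly continuous, letting $j\to\pm\infty$ gives $\varphi(x)=\varphi(x'')=\varphi(x')$. So $\varphi$ induces a factor map on the subshift $\{x_0:x\in X\}$. By (F1) this subshift is effective and the induced map is computable.

\head{(c)$\Rightarrow$(d).} Let $Z$ be a computable factor of an effective subshift of $\B^\Z$. Each row is given by a block map that can be computed from its index. Extend these block maps computably to $\B^\Z$. The first $k$ of them form a block map $\Phi_k$, of some radius $r_k$. For $u\in\Lang_k$ of length $n$, let
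\[M(u)=\bigl|\{y_{[0,n)}:y\in\B^\Z,\ \Phi_k(y)_{[0,n)}=u\}\bigr|.\]
This function is computable, at least $1$, and satisfies (B1). A word $y_{[0,n)}$ is compatible with at most $|\B|^{2r_k}$ words $u\in\Lang_k$. Hence $\sum_{\bar u=w}M(u)\le|\B|^{2r_k}M(w)$ for $w\in\Lang_{k-1}$. It follows that $N(u)=(1+2^{-k})^{|u|}M(u)$, for $u\in\Lang_k$, is a budget. \qed

\subsection{Proof of Theorem~\ref{t.erg}}

Let $m_k(n)$ be the largest number of words $u\in\Lang_k$ of length $n$ with the same $\bar u$, and put $\delta_k=\limsup_n\frac1n\log m_k(n)$.

\begin{lemma}\label{l.sum}
If there is a computable summable sequence of rationals $a_k\ge\delta_k$, then $Z$ has a budget.
\end{lemma}

\begin{proof}
Take an integer $C\ge\sum_k a_k$ and put $c_k=C-a_1-\dots-a_k+2^{-k}>0$. For $u\in\Lang_k$ let $N(u)=2^{\lceil c_k|u|\rceil}$. Condition (B1) is clear, and (B2) holds because $c_{k-1}-c_k>\delta_k$.
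\end{proof}

\head{(g)$\Rightarrow$(d).} It suffices to check that $\delta_k\le h_k-h_{k-1}$. This is a case of the conditional variational principle~\cite{BFF,Do}, and has a short proof. Let $\mu$ be the invariant measure. Fix $m$, and for $v\in\Lang_k$ of length $m$ put $q(v)=\mu[v]/\mu[\bar v]>0$. Let $\theta_m=-\sum_v\mu[v]\log q(v)$, so that $\theta_m/m\to h_k-h_{k-1}$.

By unique ergodicity, the product of $q$ over all subwords of length $m$ of a word $u\in\Lang_k$ of length $n$ is $2^{-\theta_mn+o(n)}$, uniformly in $u$. Group these subwords by their position modulo $m$. For some residue, the product is at least $2^{-\theta_mn/m-o(n)}$. For a fixed residue and a fixed $\bar u$, these products sum to at most $|\A|^{2m}$. Hence $\delta_k\le\theta_m/m$.

\head{(f)$\Rightarrow$(g).} We use Proposition~\ref{p.room}. Fix a rational $b_0>D$. Suppose that we have a rational
\[b_{k-1}>D-h_{k-1}=(D-h_k)+(h_k-h_{k-1}).\]
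Enumerate upper bounds of the two summands until we find rationals $b_k>D-h_k$ and $a_k>h_k-h_{k-1}$ with $b_k+a_k<b_{k-1}$. The sequence $(a_k)$ is computable. Since all $b_k$ are positive, $\sum_ka_k\le b_0$.

The implications (a)$\Rightarrow$(e)$\Rightarrow$(f) are trivial. The last sentence of the theorem is proved in Section~\ref{s.example}. \qed

\subsection{Proof of Theorem~\ref{t.ent}}

If the entropy is zero, then all $\delta_k$ vanish, and Lemma~\ref{l.sum} and Theorem~\ref{t.sync} give the first item. The third item is Lemma~\ref{l.finite}. We prove the second.

Let $(\alpha_i)_{i\ge1}$ be a uniform enumeration of the $\Sigma_1$-computable reals of $[0,1]$, and $\Omega=\sum_i2^{-i}\alpha_i$. For every $\Sigma_1$-computable $\alpha$, the number $m\Omega-\alpha$ is $\Sigma_1$-computable for all large integers $m$: take $m\ge2^i$, where $\alpha_i$ is the fractional part of $\alpha$. In particular $\Omega$ is not $\Pi_1$-computable, since otherwise every $\alpha_i$ would be computable.

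With the halting problem as an oracle, compute rationals $q_n$, $n\ge1$, with $0<q_n-\Omega<\varepsilon2^{-n}$, where $\varepsilon<\min(h,1)$ is a positive rational. The number $h-\sum_n(q_n-\Omega)$ is positive and $\Sigma_2$-computable. So it equals $\sum_nr_n$, for rationals $r_n\in[0,1]$ computable with the same oracle. By the limit lemma there are computable families of rationals $q_{n,s}$ and $r_{n,s}\in[0,1]$ which, for each $n$, equal $q_n$ and $r_n$ for all large $s$.

To each pair $(n,s)$ we attach two numbers:
\begin{itemize}
\item $\max(0,q_{n,s}-\Omega)$ if $s$ is the least index from which $q_{n,\cdot}$ is constant, and $0$ otherwise;
\item $r_{n,s}$ if $s$ is the least index from which $r_{n,\cdot}$ is constant, and $0$ otherwise.
\end{itemize}
The ``otherwise'' cases are semi-decidable, so these numbers are uniformly $\Pi_1$-computable. List them computably as $e_1,e_2,\dots$. They lie in $[0,1]$ and their sum is $h$.

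Lemma~\ref{l.real} of Annex~\ref{a.real} gives a strictly ergodic array system with $h_k=e_1+\dots+e_k$. Its entropy is $h$, and $h_k\in\mathbb Q-n_k\Omega$ for integers $n_k\to\infty$. Suppose that it is a continuous factor of $(X,T)$ for a $\Z^2$-SFT $X$. By Proposition~\ref{p.room}, $D$ and all the numbers $D+n_k\Omega$ are $\Pi_1$-computable. Taking $\alpha=-D$ above, we see that $D+(n_k-1)\Omega$ is $\Sigma_1$-computable for large $k$. Then
\[\Omega=(D+n_k\Omega)-(D+(n_k-1)\Omega)\]
is $\Pi_1$-computable, a contradiction. \qed

\section{A simulated minimal system with no symbolic extension}\label{s.example}

We prove the last sentence of Theorem~\ref{t.erg}. The example has a layer which copies a sequence of positive entropy from a distant line. The copy adds little entropy while that line is at a finite distance, and much more in the limit.

Apply Lemma~\ref{l.real} with $e_1=1$ and keep a suitable bit of the first row. This gives a minimal effective subshift $U\subset\F_2^\Z$ of entropy $\eta>0$, containing squares $ww$ with $|w|$ an arbitrarily large power of two. It has two further properties.
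\begin{itemize}
\item For odd $q$, the map $\sigma^q$ is minimal on $U$. Otherwise a block map would send $U$ onto a cycle of odd length $q'>1$, and a long square $ww$ would force $q'$ to divide $|w|$.
\item The words of length $n$ of $U$ span $\F_2^n$. Otherwise $U$ would satisfy a linear recurrence and be finite.
\end{itemize}
Fix a rational $\varepsilon\in(0,1/2)$ with $2H_2(\varepsilon)<\eta$, where $H_2$ is the binary entropy function.

\subsection{Instruction layer}

Let $K=U\times\F_2^\Z\times\F_2^\Z$, with elements $(a,r,w)$. Let $\Sigma$ be the following set of homeomorphisms of $K$: the identity $1$, the two shifts of $a$, the addition of $a$ to $r$, and the addition of $a$ to $w$. The group they generate can add any shift of $a$ to $r$ or to $w$, so it acts minimally on $K$. The \emph{product} of a word over $\Sigma$ is the composition of its letters, applied from left to right.

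We compute words $W_n(s)$, $s\in\Sigma$, of the same odd length $\ell_n$, such that $W_n(s)$ has product $s$. Start with $W_0(s)=s$. At step $n$, find a finite set $F$ of words whose products bring every point of $K$ into every nonempty cylinder of $K$ of radius $3\ell_n$.

For $g\in F$ and $s,s'\in\Sigma$, take the word $gss'$ followed by its formal inverse and by $1$, and replace each letter $c$ by $W_n(c)$. The resulting word $E$ has odd length and trivial product. Repeat it $R$ times, where any $R$ consecutive points of a $\sigma^{|E|}$-orbit meet all nonempty cylinders of $U$ of radius $3\ell_n$. Let $B_n$ be the concatenation of these repetitions over all $g,s,s'$, and put
\[W_{n+1}(s)=B_n\,W_n(1)^M\,W_n(s).\]
Choose $M$ so that $\ell_{n+1}$ is odd and $|B_n|\le\varepsilon2^{-n-1}\ell_{n+1}$. By induction, a proportion at least $1-\varepsilon$ of the proper prefixes of $W_n(1)$ have trivial product.

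Let $V$ be the effective subshift of sequences that are, for every $n$, concatenations of words $W_n(s)$. The \textbf{base system} is $V\times K\times U$ with the map $(v,\kappa,u)\mapsto(\sigma v,v_0(\kappa),\sigma u)$. It is minimal. Indeed, while reading $B_n$, every orbit visits every set $[W_n(s)W_n(s')]\times O$, with $O$ a nonempty cylinder of $K\times U$ of radius $3\ell_n$. For large $n$, a given nonempty open set contains the image of such a set after at most $2\ell_n$ steps.

\subsection{Copy layer}

\head{Symbols:} for a base point $(v,\kappa,u)$, let $(a_t,r_t,w_t)$ be its $K$-coordinate at time $t$. Position $(j,t)$ carries $v_t$, $a_t(j)$, $r_t(j)$, $w_t(j)$, $u(j+t)$ and an additional bit $y(j,t)$.

\head{Local rule:}
\[y(j,t)=\bigl(1+r_t(j)\bigr)\,y(j+1,t)+w_t(j)\,u(j+t)\pmod 2.\]

\head{Global behavior:} these configurations form a $\Z^2$-subshift $Z$, and by compactness every base point lifts to it.

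The subshift $Z$ is a letter-to-letter image of an SFT. For the layers $v$ and $u$, this is Theorem~\ref{t.DR} up to a linear change of coordinates. For the layer $a$, take an SFT covering the configurations $(j,t)\mapsto a(j)$, $a\in U$, and displace its rules between times $t$ and $t+1$ by the shift that $v_t$ prescribes. The remaining conditions are local. So $(Z,T)$ is an effective system simulated by a $\Z^2$-SFT.

\subsection{Minimality}

Fix $z\in Z$ and $n$. Since the base system is minimal, it suffices to find a nonempty open subset of it all of whose lifts agree with $z$ on $[-n,n]^2$.

Let $I$ be the set of $t\in[-n,n]$ such that $r_t(j)=0$ for all $j>n$. Choose $J>n$ so that every other $t\in[-n,n]$ has $r_t(j)=1$ for some $n<j\le J$. Choose $J'$ so that the vectors $(u(j+t))_{|t|\le n}$, $J<j<J'$, span $\F_2^{2n+1}$.

Flipping the bit $r_0(j)$ or $w_0(j)$ of a base point flips it at all times and changes nothing else. Flip $r_0(J')$. For $t\in I$ the local rule now forces
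\[y(n+1,t)=\sum_{n<j\le J'}w_t(j)\,u(j+t).\]
By flipping suitable bits $w_0(j)$ with $J<j<J'$, we give these sums the values that $y(n+1,t)$ has in $z$. For $t\notin I$, the value $y(n+1,t)$ was already forced and has not changed. A small neighborhood of the modified base point is as required.

\subsection{Absence of a symbolic extension}

Suppose that a $\Z$-subshift $Y$ factors onto $(Z,T)$. For finite $J\subset\N$, let $\mathcal M_J$ be the set of invariant measures on $Y$ under which $u$ follows a fixed measure of maximal entropy of $U$, and the closed event $r_0=w_0=\mathbf 1_J$ has probability at least $1-\varepsilon$.

This set is nonempty. Take a limit of empirical measures on $V\times K$ along the words $W_n(1)$, started with $r=w=\mathbf 1_J$. Multiply it by the measure on $U$, and lift the result to $Y$. Let $E(J)$ be the supremum of the entropy on $\mathcal M_J$, and $E=\inf_JE(J)\in[0,\infty)$.

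Fix $J$ and $i\in\N$ larger than all its elements, and consider the process $P=(u(t),y(i,t))_t$. For $k>i$ choose $\lambda_k\in\mathcal M_{J\cup\{k\}}$ of entropy at least $E-1/k$. Under $\lambda_k$, we have $y(i,t)=u(t+k)$ with probability at least $1-\varepsilon$. Any $2n$ coordinates of $u$ have joint entropy at least $2n\eta$. Hence
\[h_{\lambda_k}(P)\le\eta+H_2(\varepsilon),\qquad H_{\lambda_k}(P_{[0,n)})\ge n\bigl(2\eta-H_2(\varepsilon)\bigr)\quad\text{for }n\le k.\]
A limit point $\lambda$ of $(\lambda_k)$ lies in $\mathcal M_J$ and satisfies $h_\lambda(P)\ge2\eta-H_2(\varepsilon)$. The entropy of $Y$ conditioned on $P$ is upper semicontinuous, so
\[h(\lambda)-h_\lambda(P)\ge E-\eta-H_2(\varepsilon).\]
Therefore $E(J)\ge E+\eta-2H_2(\varepsilon)$ for every $J$, which contradicts the definition of $E$. \qed

\section{Proof of Theorem~\ref{t.three}}

The implication $1\Rightarrow2$ is trivial. For $2\Rightarrow3$, a minimal SFT with the map $\sigma^{\e^d}$ is homogeneous, the $\gamma_i$ being the shifts. For $3\Rightarrow1$, by Theorem~\ref{t.DR} it suffices to prove the following.

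\begin{proposition}\label{p.hom}
Every homogeneous system $(W,g)$ is a computable factor of $(X,T)$ for some minimal effective $\Z^2$-subshift $X$.
\end{proposition}

\subsection{Templates}

The natural extension of $W$ is homogeneous, with the $\gamma_i$ acting coordinatewise. So is its product with the odometer $\varprojlim\Z/n!\Z$, if we combine the $\gamma_i$ with the integer translations of the odometer. We may thus assume that $W\subset\{0,1\}^\N$, that $g$ is invertible, and that this odometer is a computable factor of $W$. Let $\pi_1,\pi_2,\dots$ be the coordinates on $W$, and $G$ the set of finite formal compositions of the $\gamma_i$.

\head{Symbols:} an \textbf{observable} is a locally constant map $p:W\to\{0,1\}$. Let $O_n$ be the set of points whose odometer coordinate is $0$ modulo $n$. Every orbit visits it. For each binary word $b$ of length $n$, there is an observable $p_b$ such that $(p_b(g^tw))_{0\le t<n}=b$ for all $w\in O_n$.

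A \textbf{template} is now a finite word $\beta$ of observables and stars. A strip of $|\beta|$ binary lines \textbf{realizes $\beta$ at $w\in W$} if its line $j$ is $(\beta(j)(g^tw))_{t\in\Z}$ whenever $\beta(j)\ne*$. For $\gamma\in G$, let $\beta\circ\gamma$ be obtained by composing each observable with $\gamma$. Since $\gamma$ commutes with $g$, realizing $\beta\circ\gamma$ at $w$ means realizing $\beta$ at $\gamma(w)$.

\head{Rules:} we compute templates $\beta_n$ of length $\ell_n$, each with at least one star, and maps $o_n:[0,\ell_n)\to G$. When $\beta_n$ is realized at $w$, the point decoded from line $i$ will be $o_n(i)(w)$, up to its $n$th coordinate. Start with $\beta_0=*$ and $o_0(0)=\mathrm{id}$.

By homogeneity, compactness and (F2), we can compute a finite set $F\subset G$, containing $\mathrm{id}$, with the following property. For all $w,w'\in W$ there is $\gamma\in F$ such that
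\begin{equation}\label{e.dense}
p(g^t\gamma(w))=p(g^tw')\quad\text{for all observables $p$ of $\beta_n$ and }0\le t\le n.
\end{equation}
The template $\beta_{n+1}$ consists of three consecutive zones.
\begin{enumerate}
\item \textbf{Marker.} Copies of $\beta_n$ whose stars are replaced by the constants $1^L0$. Here $L$ exceeds the total number of stars of the copies used in the next two zones.
\item \textbf{Samples.} For all $\gamma',\gamma''\in F$, and for every assignment of binary words of length $n+1$ to the stars of $(\beta_n\circ\gamma')(\beta_n\circ\gamma'')$, one copy of this pair. A star that is assigned $b$ is replaced by $p_b$.
\item \textbf{Data.} Enough copies of $\beta_n$ to write on their stars all the observables $\pi_{n+1}\circ o_n(i)\circ\gamma$, for $i<\ell_n$ and $\gamma\in F$, then one star, then a nonempty run of zeros.
\end{enumerate}
At position $i$ of a copy of $\beta_n\circ\gamma$, the value of $o_{n+1}$ is $o_n(i)\circ\gamma$. In particular $o_{n+1}(0)=\mathrm{id}$.

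\head{Global behavior:} let $X_n$ be the set of configurations that can be cut into strips of $\ell_n$ lines, each realizing $\beta_n$ at some point, which may depend on the strip. These are nonempty, decreasing and uniformly effective subshifts. Put $X=\bigcap_nX_n$.

\subsection{Simulation}

The cutting of $x\in X_n$ is unique and can be computed from the bits at time $0$. Indeed, by induction we know the cutting of level $n-1$, and on its stars the word $1^L$ occurs exactly at the markers.

Let $i$ be the position of line $0$ in its strip of level $n$. Let $\varphi_n(x)$ be the bit at time $0$ of the first line of the data zone of this strip that was assigned $\pi_n\circ o_n(i)$. If the strip realizes $\beta_n$ at $w$, the definition of $o_n$ gives by induction
\begin{equation}\label{e.decode}
\varphi_m(x)=\pi_m\bigl(o_n(i)(w)\bigr)\qquad(1\le m\le n).
\end{equation}
For $x\in X$, the sequence $\varphi(x)=(\varphi_m(x))_m$ is therefore the limit of the points $o_n(i)(w)$, and belongs to $W$. The map $\varphi$ is computable. The corresponding strip of $Tx$ realizes $\beta_n$ at $gw$, so $\varphi\circ T=g\circ\varphi$.

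Given $w\in W$, take $x^n\in X_n$ with a strip on $[0,\ell_n)$ realizing $\beta_n$ at $w$. Any limit point $x$ of $(x^n)$ lies in $X$, and $\varphi(x)=w$ by \eqref{e.decode}. So $\varphi$ is onto.

\subsection{Minimality}

For large $n$, a pattern of $X$ lies, up to translation, in the times $[0,n]$ of two adjacent strips realizing $\beta_n$ at points $w'$ and $w''$. Consider any strip realizing $\beta_{n+1}$, at a point $w$. After a time shift, $w\in O_{n+1}$. Choose $\gamma'$ and $\gamma''$ for $w'$ and $w''$ as in \eqref{e.dense}. The sample given by $\gamma'$, $\gamma''$ and the contents of the starred lines reproduces the pattern. So every configuration of $X$ contains it, and Proposition~\ref{p.hom} is proved.

\subsection{Minimal subsystems}

Let $(M_i)$ be a uniformly effective sequence of minimal subsystems of $Z$ with dense union. Let $W=Z\times\prod_iM_i$, with $f$ acting on every coordinate. Consider the maps that apply $f$ to one coordinate $M_i$, and those that copy one coordinate $M_i$ into the coordinate $Z$. They commute with the dynamics. Their compositions bring any point into any nonempty open set: first adjust the coordinate $Z$, then finitely many coordinates $M_i$. So $W$ is homogeneous, and $Z$ is a computable factor of it.

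Conversely, let $W$ be homogeneous and $M\subset W$ a minimal subsystem. The sets $\gamma_i(M)$ are minimal subsystems with dense union, and this property passes to factors. \qed

\appendix

\section{Computability of conditional entropy}\label{a.usc}

\begin{lemma}\label{l.usc}
Let $X$ be a $\Z^2$-SFT. Let $P=(p(T^tx))_t$ and $Q=(q(T^tx))_t$, where $p$ and $q$ depend on finitely many positions. The supremum of $h_\nu(P\mid Q)$ over the $\Z^2$-invariant measures $\nu$ on $X$ is $\Pi_1$-computable, uniformly in the tables of $p$ and $q$.
\end{lemma}

\begin{proof}
The functions $F_n(\nu)=2^{-n}H_\nu(P_{[0,2^n)}\mid Q_{[0,2^n)})$ are continuous and decrease to $h_\nu(P\mid Q)$. By compactness, the supremum equals $\inf_n\max_\nu F_n(\nu)$.

Let $K_m$ be the set of probability vectors on the locally admissible patterns on $[-m,m]^2$ that have equal marginals on any two translates inside this square. It is a rational polytope. For $m$ large enough that $F_n$ is defined on it, $\max_{K_m}F_n$ is a computable real, uniformly, and is at least $\max_\nu F_n$. It tends to $\max_\nu F_n$ as $m\to\infty$, because limit points of elements of the $K_m$ are invariant measures on $X$. So the supremum is $\inf_{n,m}\max_{K_m}F_n$.
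\end{proof}

\section{Strictly ergodic systems with prescribed entropies}\label{a.real}

\begin{lemma}\label{l.real}
Let $e_1,e_2,\dots\in[0,1]$ be uniformly $\Pi_1$-computable. There is a strictly ergodic array system over $\A=\{0,1\}^2$ with $h_k=e_1+\dots+e_k$ for all $k$. Moreover, $\Lang_1$ contains squares $ww$ with $|w|$ an arbitrarily large power of two.
\end{lemma}

\begin{proof}
Compute dyadic rationals $2\ge e_{k,k}>e_{k,k+1}>\cdots$ tending to $e_k$. We build sets $W_n$ of arrays with $n$ rows and length $\ell_n$, a power of two, with the following regularity: for $k\le n$, the first $k-1$ rows of an element of $W_n$ are followed in $W_n$ by exactly $2^{e_{k,n}\ell_n}$ different $k$th rows. Start with the empty array of length $1$.

Given $W_n$ and a power of two $m$, let $W'$ be the set of concatenations of pairs $ww'$, with $w,w'\in W_n$, in which each pair is used exactly $m$ times. Their length is $\ell=2m|W_n|^2\ell_n$. Fix the first $k-1$ rows of an element of $W'$. Choosing row $k$ amounts to dividing the occurrences of each pair of $(k-1)$-row arrays equally among its $2^{2e_{k,n}\ell_n}$ continuations. By regularity, every such choice extends to an element of $W'$. By Stirling's formula there are $2^{(e_{k,n}-o(1))\ell}$ choices as $m\to\infty$.

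Take $m$ so large that this number is at least $2^{e_{k,n+1}\ell}$ for all $k\le n$, and that $e_{k,n+1}\ell$ is an integer for all $k\le n+1$. Row after row, keep only the first $2^{e_{k,n+1}\ell}$ choices. As row $n+1$, allow the first $2^{e_{n+1,n+1}\ell}$ words of $\A^\ell$. This defines $W_{n+1}$, with $\ell_{n+1}=\ell$.

Let $Z$ be the set of arrays whose first $n$ rows are, for every $n$, a concatenation of elements of $W_n$. It is nonempty and effectively closed. Each of its words lies in a pair from some $W_n$, and each element of $W_{n+1}$ contains all these pairs. This gives minimality and the squares.

Each element of $W_{n+1}$ uses all elements of $W_n$ equally often. So for $n\ge k$, the frequency of $u\in\Lang_k$ in any long enough word is within $O(|u|/\ell_n)$ of a constant. This gives unique ergodicity.

Finally, the first $k$ rows of the elements of $W_n$ form $2^{(e_{1,n}+\dots+e_{k,n})\ell_n}$ words of $\Lang_k$, and every point of $Z_k$ is a concatenation of them. Letting $n\to\infty$ gives $h_k=e_1+\dots+e_k$.
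\end{proof}

\end{document}
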